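\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\un}{\underline n}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jxi}{\langle\xi\rangle}

\begin{document}

\title{Optimal corrector estimates for the random Helmholtz equation in a layer, up to the scattering mean free path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the field backscattered by an absorbing layer whose refractive index has random fluctuations at a small scale $\beta$, at a large wavenumber $k$. For this model of sea ice, Jing and Pinaud bounded the error made by keeping only the homogenized field and its first corrector. We find the optimal form of their estimate, under the same assumptions on the random field. For fluctuations of order one and absorption of order $1/k$, their bounds $\beta^2k^{9/2}$ in dimension three and $\beta^2k^5$ in dimension two become $\beta^2k^3$ and $\beta^2k^3|\log(k\beta)|$, and we prove matching lower bounds. An explicit shift of the effective index reduces the error to $\beta^dk^{d+1}$, the ratio of the thickness of the layer to the scattering mean free path. The fluctuations are asymptotically Gaussian whenever this ratio tends to zero, and homogenization fails when it is a small positive constant. The proofs use a Born expansion whose absorption increases with the order of scattering.
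\end{abstract}

\section{Introduction}

A radar wave that enters sea ice meets inclusions of brine and air much smaller than its wavelength, in a layer that is many wavelengths thick. To leading order the layer acts as a homogeneous slab, and at oblique incidence nothing returns to the antenna. The signal that does come back from the volume of the ice is a corrector to homogenization.

Jing and Pinaud \cite{JP} studied this corrector for a scalar model with a large wavenumber $k$ and a small correlation length $\beta$. Their main result, \cite[Theorem 3.1]{JP}, compares the random field $u^\beta$ with the sum of the homogenized field $u$ and the singly scattered field $v^\beta$. For fluctuations of order one and absorption of order $1/k$, their bound on the relative error is at best $\beta^2k^{9/2}$ in dimension $d=3$ and $\beta^2k^5$ in dimension $d=2$. They also proved that the corrector becomes Gaussian as $\beta\to0$ with $k$ fixed, and then let $k\to\infty$ formally. The dependence on $k$ thus decides when the model can be used.

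We determine this dependence. The true size of the error is $\beta^2k^3$ for $d=3$ and $\beta^2k^3|\log(k\beta)|$ for $d=2$. Its leading part is a deterministic phase shift, which can be removed by changing the effective index. The error that remains is at most of order $\beta^dk^{d+1}$, with no logarithmic loss, and the corrector is Gaussian in every joint limit in which this quantity vanishes. That range cannot be enlarged. As in \cite{JP}, the random field is only assumed to be bounded, stationary and mixing at a polynomial rate, and to respect the signs of the coefficients.

The corrector theory used in \cite{JP} goes back to \cite{FOP,Bal,BJ}. Later work on backscattering treats coefficients in divergence form \cite{GGGM}, media with two layers \cite{CGGMP} and, formally, inclusions of high contrast \cite{P}; these corrector expansions are at fixed frequency. Propagation over a mean free path has mostly been studied for weakly random operators without interfaces. Diagrammatic expansions give kinetic limits \cite{EY,LS}, under assumptions on moments or cumulants of all orders. Operator norm bounds for independent potentials \cite{Bourgain,SSW,BDH1} reach the kinetic scale up to logarithms or small powers, and \cite{BDH2} goes beyond that scale for Gaussian potentials on the lattice. None of these results covers the mixing fields considered here.

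The difficulty is that the random problem is only known a priori to be stable with a constant of order $k$. A Born expansion truncated at a fixed order therefore loses a power of $k$, while the bounds available for terms of high order grow too fast to be summed. Our proof has two parts. First, we give the $n$-th propagator of the expansion an artificial absorption of order $e^{n^3}/k$. This compensates for a growth $e^{Cn^3}$ of the bounds and creates only an admissible residual. The idea is related to the partial time integration of \cite{EY} and to its version with a damping parameter in \cite{LS}. Second, we bound the $n$-th term with such a constant, uniformly in $k$, from the mixing assumption alone. For this we combine a telescoping argument in the spirit of Stein's method \cite{Bolt} with a comparison of moments for polynomials in the field. The comparison extends to polynomials the random splitting used for sums in \cite{Bradley,BS}. The shift of the index is a form of the classical second order correction to the mean field, see \cite{Keller}.

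Section \ref{secmod} describes the model and the scalings. The results are stated in section \ref{results}: the corrector estimates are Theorems \ref{thm:homog} and \ref{thm:ren}, the Gaussian limit is Theorem \ref{thm:clt}, and the lower bounds are Theorem \ref{thm:opt}. Section \ref{proofs} contains the proofs, and section \ref{conc} lists what remains open.

\section{The Mathematical Model}\label{secmod}

We use the nondimensional model of \cite{JP}. Let $d\in\{2,3\}$, write $x=(x',z)\in\Rm^{d-1}\times\Rm$, and let $\chi$ be the characteristic function of the layer $S=\{-L<z<0\}$. Given $f\in L^2(\Rm^d)$, the wavefield solves
\begin{equation}\label{helm}
\Delta u^\beta+k^2\un_\beta^2u^\beta=f,\qquad \un_\beta^2=\un^2+\sigma\chi q^\beta,\qquad q^\beta(x)=q(x/\beta).
\end{equation}
Here $q$ is a complex random field, $\sigma>0$ is the strength of the fluctuations, and
\begin{equation}\label{defn}
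\un^2(x)=\begin{cases}
n_0^2+i\alpha& z>0,\\
n_e^2+i\kappa_e& -L<z<0,\\
n_2^2+i\kappa_2& z<-L.
\end{cases}
\end{equation}
The numbers $L>0$, $n_e>n_0>0$ and $n_2>0$ are fixed. The parameters $k\ge1$, $\beta>0$ and $\alpha,\kappa_e,\kappa_2\in(0,1]$ are arbitrary; the artificial absorption $\alpha$ of \cite{JP} has been included in $\kappa_e$ and $\kappa_2$. Measurements are made in a fixed compact subset $K$ of the open half-space $\{z>0\}$.

\subsection{Scalings}

We set
\[
\delta=k\beta,\qquad \mu=\sigma^2\delta^d,\qquad m=\mu\Big(\gamma(\delta)+\frac1{k\kappa_e}\Big),\qquad \Lambda(\kappa)=\frac{\sqrt{1+k\kappa}}{\kappa},
\]
where $\gamma(r)=1+r^{-1}$ if $d=3$ and $\gamma(r)=1+\log^+(1/r)$ if $d=2$. The number $\delta$ compares the correlation length with the wavelength. For small $\delta$, the scattering mean free path is of order $(k\mu)^{-1}$, while the absorption length is of order $(k\kappa_e)^{-1}$. The case of main interest in \cite{JP} is $k\kappa_e\sim1$, in which the wave reaches the bottom of the layer. For $\delta\le1/2$, we then have $m\sim\sigma^2\delta^2$ if $d=3$ and $m\sim\sigma^2\delta^2|\log\delta|$ if $d=2$.

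\subsection{The random field}

Write $q=q_r+iq_i$. For $r>0$, let $\varrho(r)$ be the supremum of the correlation coefficients of two real square integrable random variables that are measurable with respect to the restrictions of $q$ to two compact sets at distance at least $r$. Set $\varrho(r)=1$ for $r\le0$. We assume throughout that:
\begin{enumerate}
\item[(A1)] $q$ is measurable and stationary, with $\E q=0$ and $\E|q|^2=1$.
\item[(A2)] $|q|\le C_0$.
\item[(A3)] In $S$ we have $\Re\,\un_\beta^2\ge0$ and $\Im\,\un_\beta^2\ge\kappa_m$, for some $\kappa_m>0$.
\item[(A4)] $\int_0^\infty\sqrt{\varrho(r)}\,r^{d-1}dr<\infty$.
\end{enumerate}
These are implied by the assumptions with the same names in \cite{JP}. Since the imaginary part of $\un^2_\beta$ is bounded below, \eqref{helm} has a unique solution in $H^2(\Rm^d)$.

Assumption (A3) gives $\kappa_m\le\kappa_e$, $\sigma q_r\ge-n_e^2$ and $\sigma q_i\ge-\kappa_e$. As $q$ is centered, $\sigma\E|q_r|\le2n_e^2$ and $\sigma\E|q_i|\le2\kappa_e$. Together with $1=\E|q|^2\le C_0\E|q|$, this yields
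\begin{equation}\label{sigma}
\sigma\le2C_0(n_e^2+1),\qquad \sigma^2\E q_i^2\le2C_0\sigma\kappa_e.
\end{equation}
In particular $\sigma$ is automatically bounded.

\paragraph{Some notations.} The constants $C,c>0$ may depend on $d,L,n_0,n_e,n_2,C_0,\varrho,K$, and on the fixed number $c_0\in(0,1)$ that appears in some statements. They never depend on $k,\beta,\sigma,f$ or the absorptions. We write $a\sim b$ for $ca\le b\le Ca$, and
\[
\|w\|_{L^2_\Omega(K)}^2=\E\|w\|_{L^2(K)}^2,\qquad \|w\|_{H^2_k(S)}^2=\sum_{s=0}^2k^{-2s}\|\nabla^sw\|_{L^2(S)}^2 .
\]
We denote by $Y$ the convolution kernel of $\cY=(1-\Delta)^{-1}$ on $\Rm^d$. It satisfies $0<Y(x)\le C\gamma(|x|)e^{-|x|/2}$, so that $Y\in L^2(\Rm^d)$.

\section{Main Results}\label{results}

\subsection{The corrector estimates}

Let $\cG=(\Delta+k^2\un^2)^{-1}$. The homogenized field, the Born terms and the corrector are
\[
u=\cG f,\qquad u_n=(-\sigma k^2\cG\chi q^\beta)^nu,\qquad v^\beta=u_1 .
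\]

\begin{theorem}\label{thm:homog}
Assume (A1)--(A4). For all values of the parameters,
\begin{equation}\label{main}
\|u^\beta-u-v^\beta\|_{L^2_\Omega(K)}\le C\Lambda(\kappa_m)\,m\,\|u\|_{L^2(S)} .
\end{equation}
If $m\le\kappa_e$, then for every $N\ge1$,
\begin{equation}\label{mainN}
\frac{\|u_N\|_{L^2_\Omega(K)}}{\Lambda(\kappa_e)}+\frac{\|u^\beta-\sum_{n=0}^{N-1}u_n\|_{L^2_\Omega(K)}}{\Lambda(\kappa_m)}\le C_N\,\kappa_e\Big(\frac m{\kappa_e}\Big)^{N/2}\|u\|_{L^2(S)} .
\end{equation}
\end{theorem}

When $\kappa_m\sim\kappa_e$, the bound \eqref{main} improves on \cite[Theorem 3.1]{JP} by a factor at least of order $k^{d/2}(1+k\kappa_e)^{-1/2}$, and it controls the second moment instead of the first. The minimal absorption plays a minor role: by \eqref{mainN}, one can replace $\Lambda(\kappa_m)$ by $\Lambda(\kappa_e)$ in \eqref{main} if $m\le\kappa_e$ and $\kappa_m/\kappa_e$ is larger than some fixed power of $m/\kappa_e$.

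To go further, we shift the effective index by
\begin{equation}\label{defSigma}
\Sigma=\mu\int_{\Rm^d}\E\{q(0)q(x)\}\,Y(\delta x)\,dx .
\end{equation}
Set $\tilde\cG=(\Delta+k^2(\un^2+\Sigma\chi))^{-1}$, $\tilde u=\tilde\cG f$ and $\tilde v^\beta=-\sigma k^2\tilde\cG\chi q^\beta\tilde u$.

\begin{theorem}\label{thm:ren}
Assume (A1)--(A4) and $k\kappa_e\ge c_0$. There is $c>0$ such that, if $\mu\le c\kappa_e$, then $|\Im\Sigma|\le\kappa_e/2$ and
\begin{equation}\label{ren}
\|u^\beta-\tilde u-\tilde v^\beta\|_{L^2_\Omega(K)}\le C\Lambda(\kappa_m)\,\mu\,\|\tilde u\|_{H^2_k(S)} .
\end{equation}
\end{theorem}

For $\sigma\sim1$, $\kappa_m\sim\kappa_e\sim k^{-1}$ and $\delta\le1/2$, the relative errors and the ranges in which they are small compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ll|ll}
&\multicolumn{2}{c|}{$d=3$}&\multicolumn{2}{c}{$d=2$}\\ \hline
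\cite[Theorem 3.1]{JP}&$\beta^2k^{9/2}$&$\beta\ll k^{-9/4}$&$\beta^2k^5$&$\beta\ll k^{-5/2}$\\
Theorem \ref{thm:homog}&$\beta^2k^3$&$\beta\ll k^{-3/2}$&$\beta^2k^3|\log(k\beta)|$&$\beta\ll(k^3\log k)^{-1/2}$\\
Theorem \ref{thm:ren}&$\beta^3k^4$&$\beta\ll k^{-4/3}$&$\beta^2k^3$&$\beta\ll k^{-3/2}$
\end{tabular}
\end{center}

\subsection{The high frequency limit}

Let $W=W^r+iW^i$, where $(W^r,W^i)$ is an $\Rm^2$-valued white noise on $\Rm^d$ with covariance matrix $\big(\int\E\{q_a(0)q_b(x)\}dx\big)_{a,b\in\{r,i\}}$. With $\tilde G$ the kernel of $\tilde\cG$, define the Gaussian field
\[
v(x)=-\sigma k^2\beta^{d/2}\int_S\tilde G(x,y)\tilde u(y)\,dW_y .
\]
This field oscillates faster and faster as $k\to\infty$, so we compare laws through observations that may depend on $k$. Let $d_2$ be the quadratic Wasserstein distance between the laws of two random vectors.

\begin{theorem}\label{thm:clt}
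In addition to the hypotheses of Theorem \ref{thm:ren}, assume $\kappa_m\ge c_0\kappa_e$. For each $J\ge1$ there is a function $\epsilon_J$, depending only on $J$, $L$ and the law of $q$, with $\epsilon_J(\delta)\to0$ as $\delta\to0$, such that the following holds. For every $\sigma$-finite measure space $X$ and every linear map $T:L^2(K)\to L^2(X;\Cm^J)$ of norm at most one,
\[
\Big(\int_Xd_2\big(T(u^\beta-\tilde u)(x),Tv(x)\big)^2dx\Big)^{1/2}\le C\sqrt{k\mu}\,\Big(\epsilon_J(\delta)+\sqrt{\mu/\kappa_e}\Big)\|\tilde u\|_{H^2_k(S)} .
\]
\end{theorem}

The factor $\sqrt{k\mu}$ is the size of the corrector, see Theorem \ref{thm:opt}. The relative error thus vanishes as soon as $\delta\to0$ and $\mu/\kappa_e\to0$, whatever the behavior of $k$. Taking for $X$ a point gives finitely many linear measurements. Taking for $T$ a family of translations gives the joint law of the field at $J$ points, on average over their common position. Taking $Tw=(w,T_0w)/\sqrt2$ with $\|T_0\|\le1$ shows that $\E\langle T_0w,w\rangle$ has the same value for $w=u^\beta-\tilde u$ and for $w=v$, up to $o(k\mu)\|\tilde u\|^2_{H^2_k(S)}$. This justifies the use of a Gaussian corrector in the computation of Wigner transforms in \cite[Section 3.2]{JP}.

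\subsection{Optimality}

Fix nonnegative, nonzero functions $\phi_1\in C_c^\infty(\{|x'|<1\})$ and $\phi_2\in C_c^\infty((1,2))$. The source $f_k(x)=\phi_1(x')\phi_2(z)e^{-ikn_0z}$ emits a beam towards the layer. In the next theorem, constants may also depend on $\phi_1$, $\phi_2$ and the law of $q$.

\begin{theorem}\label{thm:opt}
Assume (A1)--(A4), with $q$ real, $\kappa_m=\kappa_e$ and $s_0:=\int\E\{q(0)q(x)\}dx>0$. Let $k\kappa_e\ge c_0$, $\alpha\le1/k$, and $K=\{|x'|\le R_0,\ 1\le z\le2\}$ with $R_0$ a large enough constant. There is $c>0$ such that the following holds when $k\ge1/c$ and $\delta\le c$.
\begin{enumerate}
\item[(1)] If $m\le c\kappa_e$, there is a source $f\in C_c^\infty(\Rm^d)$ for which
\[
\E\|u^\beta-u-v^\beta\|_{L^2(K)}\ge c\Lambda(\kappa_e)\,m\,\|u\|_{L^2(S)}>0 .
\]
If moreover $k\kappa_e\le1/c_0$ and $n_2\ne n_e$, one can take $f=f_k$.
\item[(2)] If $\mu\le c\kappa_e$, $k\kappa_e\le1/c_0$ and $f=f_k$, then $\|\tilde u\|_{H^2_k(S)}\sim\|\tilde u\|_{L^2(S)}$ and
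\[
\|u^\beta-\E u^\beta\|_{L^2_\Omega(K)}\sim\|\tilde v^\beta\|_{L^2_\Omega(K)}\sim\sqrt{k\mu}\,\|\tilde u\|_{L^2(S)} .
\]
\end{enumerate}
\end{theorem}

By (1), the estimate \eqref{main} is optimal in $k$, $\beta$, $\sigma$ and $\kappa_e$, for every such field $q$. By (2), when $k\mu=\sigma^2\beta^dk^{d+1}$ is a small positive constant, no deterministic field approximates $u^\beta$ with a vanishing relative error. The ranges in the last line of the table are therefore the largest possible.

\section{Proofs of the corrector results}\label{proofs}

From now on lengths are measured in units of $1/k$. This multiplies both sides of each estimate by the same factor. Keeping the same names, we have
\[
S=\{-D<z<0\},\quad D=kL,\qquad K\subset\{|x|\le Ck,\ z\ge ck\},
\]
the norm of $H^2_k(S)$ becomes that of $H^2(S)$, and after rescaling $f$ the equation reads
\[
(\Delta+\un^2+V)u^\beta=f,\qquad V(x)=\sigma\chi(x)q(x/\delta).
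\]
By \eqref{sigma}, $|V|\le C$. We put $R(t)=\sigma^2\E\{q(0)q(t/\delta)\}$, so that $|R(t)|\le C\sigma^2\varrho(|t|/\delta)$, $\|R\|_{L^1}\le C\mu$ and $\Sigma=\int RY$. We also put $\Theta=1+(k\kappa_e)^{-1}$, and note that $k\Theta=\kappa_e\Lambda(\kappa_e)^2$ and $\mu\Theta\le m$.

\subsection{The Green's function and a priori bounds}

The two deterministic results below are proved in section \ref{secG}. For $g\in L^2(S)$, extended by zero, let $\|g\|_*$ be the supremum of $|\int_Sg\psi|$ over $\|\psi\|_{H^2(S)}\le1$. Thus $\|g\|_*\le\|g\|_{L^2(S)}$.

\begin{lemma}\label{lem:apriori}
Let $\mathfrak n=\un^2$ outside $S$, and suppose that $|\mathfrak n|\le C$ and $\Im\mathfrak n\ge\kappa>0$ in $S$. Then $(\Delta+\mathfrak n)^{-1}$ has norm at most $C/\kappa$ from $L^2(S)$ to $H^2(S)$, and at most $C\Lambda(\kappa)$ from $L^2(K)$ to $H^2(S)$. Moreover,
\begin{equation}\label{dual}
\|(\Delta+\mathfrak n)^{-1}g\|_{L^2(K)}\le C\Lambda(\kappa)\|g\|_*,\qquad g\in L^2(S).
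\end{equation}
\end{lemma}

Let $\nu\in\Cm$ satisfy
\begin{equation}\label{nu}
|\Re\nu-n_e^2|\le(n_e^2-n_0^2)/2,\qquad \kappa_e/2\le\Im\nu\le2 .
\end{equation}
Let $\mathfrak n_\nu$ equal $\nu$ in $S$ and $\un^2$ outside. We set $\cG_\nu=(\Delta+\mathfrak n_\nu)^{-1}$ and $\cP_\nu=\cG_\nu+\cY$. Their kernels $G_\nu(x,y)$ and $P_\nu(x,y)$ are symmetric.

\begin{proposition}\label{propG}
Let $\kappa=\Im\nu$. For all $y\in S$,
\begin{gather}
\|P_\nu(\cdot,y)\|_{L^\infty(S)}\le C\Theta,\qquad \|G_\nu(\cdot,y)\|^2_{L^2(S)}\le C\Theta/\kappa,\qquad\|P_\nu(\cdot,y)\|^2_{H^2(S)}\le C\Theta^2/\kappa,\label{G1}\\
\|G_\nu(\cdot,y)\|^2_{L^2(K)}+\|\nabla_yG_\nu(\cdot,y)\|^2_{L^2(K)}\le Ck\Theta^2 .\label{G2}
\end{gather}
\end{proposition}

\subsection{Error estimates}\label{secerr}

For $l\in\Zm^d$, let $\one_l$ be the characteristic function of the cell $Q_l=\delta(l+[0,1)^d)$. The operator and Hilbert--Schmidt norms on $L^2(\Rm^d)$ are written $\|\cdot\|$ and $\|\cdot\|_{\HS}$. For a random function $Z$ on a measure space $X$, we use the mixed norms
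\[
\|Z\|_p=\Big(\int_X\|Z(x)\|_{L^p(\Omega)}^2dx\Big)^{1/2}.
\]
They increase with $p$, and $\|Z\|_2=\|Z\|_{L^2_\Omega(X)}$. The main probabilistic estimate is the following. Its proof is given in section \ref{secchain}.

\begin{proposition}\label{prop:chain}
Let $\lambda>0$, $0<a_1\le\dots\le a_N$ and $\theta_j=(\lambda/a_j)^{1/2}$. Let $B_1,\dots,B_{N-1}$ and $A$ be deterministic operators on $L^2(\Rm^d)$ such that, for all $l,l'\in\Zm^d$,
\begin{gather}
\|B_j\|\le a_j^{-1},\quad \sigma\|B_j\one_l\|_{\HS}\le\theta_j,\quad\sigma\|\one_lB_j\|_{\HS}\le\theta_j,\quad \sigma^2\|\one_{l'}B_j\one_l\|_{\HS}\le\lambda,\label{hypB}\\
\|A\|\le(\lambda a_N)^{-1/2},\qquad \sigma\|A\one_l\|_{\HS}\le1 .\label{hypA}
\end{gather}
Then, for every deterministic $w_0\in L^2(\Rm^d)$,
\[
\|AVB_{N-1}V\cdots B_1Vw_0\|_4\le e^{CN^3}\theta_1\cdots\theta_{N-1}\|w_0\|_{L^2} .
\]
\end{proposition}

If $B_N$ satisfies \eqref{hypB}, then $A=B_N/\theta_N$ satisfies \eqref{hypA}. It is enough to check the hypotheses up to constant factors, since $C^N$ is absorbed in $e^{CN^3}$.

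We now choose the absorptions. Given $N\ge1$ and $a\in[\kappa_e/2,2]$, let
\begin{equation}\label{ramp}
a_j=a\exp\big((j-N)_+^3\big),\qquad n_*=\max\{n:\ a_n\le2\}.
\end{equation}
Then $n_*\ge N$ and $a_{n_*+1}>2$. Since $\sum_{j<n}(j-N)^3_+$ grows like $n^4/4$, we have, for any fixed $C$ and all $0<\lambda\le a$,
\begin{equation}\label{sum}
\sum_{n\ge N}e^{Cn^3}\,\frac{a_{n+1}}a\prod_{j=1}^{n-1}\Big(\frac\lambda{a_j}\Big)^{1/2}\le C_N\Big(\frac\lambda a\Big)^{(N-1)/2}.
\end{equation}

\paragraph{Proof of Theorem \ref{thm:homog}.} Let $\nu_j=n_e^2+ia_j$ and
\[
w_0=u,\qquad w_n=-\cG_{\nu_n}Vw_{n-1}\quad(1\le n\le n_*),\qquad U=\sum_{n=0}^{n_*}w_n .
\]
We have $\|\one_{l'}\cY\one_l\|_{\HS}\le C\delta^d\gamma(\delta)$. With \eqref{G1} and Lemma \ref{lem:apriori}, this shows that $B_j=\chi\cG_{\nu_j}\chi$ satisfies \eqref{hypB} with $\lambda=m$, up to constants. By \eqref{G2} and \eqref{dual},
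\begin{equation}\label{detector}
\sigma^2\|\one_K\cG_{\nu_n}\chi\one_l\|_{\HS}^2\le Ck\Theta\cdot\mu\Theta,\qquad \|\one_K\cG_{\nu_n}\chi\|^2\le C\Lambda(a_n)^2\le Ck\Theta/a_n .
\end{equation}
So $A=(k\Theta m)^{-1/2}\one_K\cG_{\nu_n}\chi$ satisfies \eqref{hypA} with $n$ in place of $N$, up to constants. Proposition \ref{prop:chain} gives, for $1\le n\le n_*$,
\begin{align}
\|w_n\|_{L^2_\Omega(S)}&\le e^{Cn^3}\prod_{j\le n}(m/a_j)^{1/2}\,\|u\|_{L^2(S)},\label{wS}\\
\|w_n\|_{L^2_\Omega(K)}&\le e^{Cn^3}\Lambda(\kappa_e)\sqrt{\kappa_em}\prod_{j<n}(m/a_j)^{1/2}\,\|u\|_{L^2(S)} .\label{wK}
\end{align}
Since $(\Delta+\un^2)w_n=-Vw_{n-1}-i(a_n-\kappa_e)\chi w_n$ for $n\ge1$, we have
\begin{equation}\label{res1}
(\Delta+\un^2+V)(U-u^\beta)=Vw_{n_*}-i\sum_{n=1}^{n_*}(a_n-\kappa_e)\chi w_n=:g .
\end{equation}

Suppose first that $m\le\kappa_e$, and take $a=\kappa_e$. For $n\le N$ we have $w_n=u_n$, and the corresponding terms of the sum in \eqref{res1} vanish. Using $|V|\le Ca_{n_*+1}$, \eqref{wS} and \eqref{sum}, we find
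\[
\|g\|_{L^2_\Omega(S)}\le C\sum_{n=N}^{n_*}a_{n+1}\|w_n\|_{L^2_\Omega(S)}\le C_N\kappa_e(m/\kappa_e)^{N/2}\|u\|_{L^2(S)} .
\]
By \eqref{dual}, $\|U-u^\beta\|_{L^2_\Omega(K)}\le C\Lambda(\kappa_m)\|g\|_{L^2_\Omega(S)}$. By \eqref{wK} and \eqref{sum},
\[
\sum_{n=N}^{n_*}\|w_n\|_{L^2_\Omega(K)}\le C_N\Lambda(\kappa_e)\kappa_e(m/\kappa_e)^{N/2}\|u\|_{L^2(S)} .
\]
As $\Lambda(\kappa_e)\le\Lambda(\kappa_m)$, this proves \eqref{mainN}. The case $N=2$ gives \eqref{main}.

If $\kappa_e<m\le1$, take $a=m$ and $N=1$. The same estimates give $\|g\|_{L^2_\Omega(S)}\le Cm\|u\|_{L^2(S)}$ and $\|U-u\|_{L^2_\Omega(K)}\le C\Lambda(\kappa_e)\sqrt{\kappa_em}\,\|u\|_{L^2(S)}$. The latter bound also holds for $v^\beta$, by \eqref{wK} with $n=1$ and $a=\kappa_e$. Since $\sqrt{\kappa_em}\le m$, we obtain \eqref{main}.

If $m>1$, it suffices to apply \eqref{dual} to $u^\beta-u=-(\Delta+\un^2+V)^{-1}Vu$ and to $v^\beta=-(\Delta+\un^2)^{-1}Vu$. \qed

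\medskip

For Theorem \ref{thm:ren} we use the bounded kernel $P_\nu$ in the expansion. The singular part $\cY$ is handled by the next lemma, proved in section \ref{secloc}. Let $[w]=\sum_{s=0}^2\|\chi\nabla^sw\|_4$.

\begin{lemma}\label{lem:loc}
We have $|\Sigma|\le C\sqrt\mu$ and $|\Im\Sigma|\le C\sqrt{\mu\kappa_e}$. For every random function $w\in H^2(S)$, which may depend on $V$,
\[
\big(\E\|\chi(V\cY V-\Sigma-\Sigma\cY V)w\|_*^2\big)^{1/2}\le C\mu[w].
\]
\end{lemma}

\paragraph{Proof of Theorem \ref{thm:ren}.} Here $\Theta\le C$. If $\mu\le c\kappa_e$, Lemma \ref{lem:loc} shows that $|\Im\Sigma|\le\kappa_e/2$ and that $\tilde\nu=n_e^2+i\kappa_e+\Sigma$ satisfies \eqref{nu}. Use \eqref{ramp} with $a=\Im\tilde\nu$ and $N=2$, and let $\nu_j=\Re\tilde\nu+ia_j$. Define $w_0=y_0=\tilde u$ and, for $1\le n\le n_*$,
\[
w_n=-\cP_{\nu_n}Vw_{n-1},\qquad y_n=-\cG_{\nu_n}Vw_{n-1}=w_n+\cY Vw_{n-1} .
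\]
Then $y_1=\tilde v^\beta$. Let $U=\sum_{n=0}^{n_*}y_n$.

By \eqref{G1} and Lemma \ref{lem:apriori}, the operators $B_j=\chi\cP_{\nu_j}\chi$ satisfy \eqref{hypB} with $\lambda=\mu$, up to constants. For the same reasons, we may take for $A$ the operator $\theta_n^{-1}\chi\cG_{\nu_n}\chi$, or any component of $\theta_n^{-1}\chi\nabla^s\cP_{\nu_n}\chi$ with $s\le2$. By \eqref{detector}, we may also take $(k\Theta\mu)^{-1/2}\one_K\cG_{\nu_n}\chi$. Hence, for $n\ge1$,
\begin{align*}
[w_n]+\|y_n\|_{L^2_\Omega(S)}&\le e^{Cn^3}\prod_{j\le n}(\mu/a_j)^{1/2}\,\|\tilde u\|_{L^2(S)},\\
\|y_n\|_{L^2_\Omega(K)}&\le e^{Cn^3}\Lambda(\kappa_e)\sqrt{\kappa_e\mu}\prod_{j<n}(\mu/a_j)^{1/2}\,\|\tilde u\|_{L^2(S)} .
\end{align*}
Write $\Delta+\un^2+V=(\Delta+\mathfrak n_{\tilde\nu})+(V-\Sigma\chi)$. Since $(\Delta+\mathfrak n_{\tilde\nu})y_n=-Vw_{n-1}-i(a_n-a)\chi y_n$ for $n\ge1$, we get
\begin{align*}
(\Delta+\un^2+V)(U-u^\beta)={}&(V-\Sigma\chi)w_{n_*}-i\sum_{n=3}^{n_*}(a_n-a)\chi y_n\\
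&+\sum_{n=0}^{n_*-1}\chi(V\cY V-\Sigma-\Sigma\cY V)w_n .
\end{align*}
As before, \eqref{sum} bounds the first line by $C\mu\|\tilde u\|_{L^2(S)}$ in $L^2_\Omega(S)$. By Lemma \ref{lem:loc}, the norm $\|\cdot\|_*$ of the second line is bounded in $L^2(\Omega)$ by $C\mu\sum_n[w_n]\le C\mu\|\tilde u\|_{H^2(S)}$. Thus \eqref{dual} bounds $U-u^\beta$ by the right side of \eqref{ren}. Finally, $\sum_{n\ge2}\|y_n\|_{L^2_\Omega(K)}\le C\Lambda(\kappa_e)\mu\|\tilde u\|_{L^2(S)}$ by \eqref{sum}. \qed

\subsection{Proof of Proposition \ref{prop:chain}}\label{secchain}

We begin with the comparison of moments. Fix a finite union $\mathcal O$ of cells. Let $\cH_n$ be the set of $n$-tuples $h=(h_1,\dots,h_n)$ of deterministic complex functions that vanish outside $\mathcal O$ and satisfy $|h_j|\le1$.

\begin{lemma}\label{lem:mom}
Let $4\le p<\infty$, and let $Z(h)$ be a random function on $X$ that is $n$-linear in $h$. Assume that:
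\begin{enumerate}
\item[(1)] $Z(h)$ is measurable with respect to the restriction of $V$ to any union of cells outside which all the $h_j$ vanish.
\item[(2)] For each $h\in\cH_n$ there are numbers $I_l(h)\ge0$ with $\sum_lI_l(h)^2\le\cI^2$ such that $\|Z(h')-Z(h)\|_p\le\sum_{l\in E}I_l(h)$ whenever $E\subset\Zm^d$ and $h'\in\cH_n$ agrees with $h$ outside $\bigcup_{l\in E}Q_l$.
\end{enumerate}
Then the numbers $z_r=\sup_{h\in\cH_n}\|Z(h)\|_r$ satisfy $z_p\le e^{Cpn^2}(z_2+\cI)$, with $C$ independent of $\mathcal O$.
\end{lemma}

\begin{proof}
Assumption (2) with $h=0$ shows that $z_p<\infty$. Let $\ell\ge1$ be an integer. Partition $\Rm^d$ into cubes of side $\ell\delta$, and sort them into classes according to their index modulo $n+1$. Splitting each $h_j$ along these classes writes $Z(h)$ as a sum of $(n+1)^{dn}$ terms. In each term and for each coordinate, some residue is used by none of the $n$ functions. All of them therefore vanish outside finitely many cubes $U_b$ of side $n\ell\delta$, at mutual distances at least $\ell\delta$. We estimate $Z(h)$ for such an $h$.

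Let $\omega=5e^{it}$, where $t\in[0,2\pi]$ has the probability density $(2\pi)^{-1}(1+4\sum_{r\ge1}5^{-r}\cos rt)$. Then $\E'\omega^r=2$ for all $r\ge1$, where $\E'$ is the expectation in the auxiliary variables. Let $(\eta,\eta')$ equal $(\omega,0)$ or $(0,\omega)$, with probability $1/2$ each. The two components have the same law, and $\E'F(\eta)=F(1)$ for every polynomial $F$. For two polynomials,
\begin{equation}\label{pair}
F(1)\tilde F(1)-\E'F(\eta)\tilde F(\eta')=(F(1)-F(0))(\tilde F(1)-\tilde F(0)).
\end{equation}
Take independent copies $(\eta_b,\eta'_b)$ of this pair. Let $\eta h$ be obtained by multiplying every $h_j$ by $\eta_b$ on $U_b$. Then $Z_\eta=Z(\eta h)$ is a polynomial in the $\eta_b$. Let $\nabla_bZ_\eta$ be the difference of its values at $\eta_b=1$ and $\eta_b=0$.

If the components of every pair were independent, $\E'Z_\eta Z_{\eta'}$ would equal $Z(h)^2$. We pass from independent to coupled components one pair at a time, using \eqref{pair}. The marginal laws of the sequences $\eta$ and $\eta'$ do not change in this process. The Cauchy--Schwarz inequality thus gives, pointwise on $X\times\Omega$,
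\begin{equation}\label{split}
|Z(h)|^2\le\E'|Z_\eta Z_{\eta'}|+\sum_b\E'|\nabla_bZ_\eta|^2 .
\end{equation}
We have $\eta h/5\in\cH_n$. By (2), $\|\nabla_bZ_\eta\|_p\le2\cdot5^n\sum_{Q_l\subset U_b}I_l(\eta h/5)$, and so
\[
\sum_b\|\nabla_bZ_\eta\|_p^2\le4\cdot25^n(n\ell)^d\cI^2 .
\]
Since $\eta_b\eta_b'=0$, the functions $Z_\eta$ and $Z_{\eta'}$ depend on $V$ in two sets at distance at least $\ell\delta$. The definition of $\varrho$, applied to $|Z_\eta|^{p/2}$ and $|Z_{\eta'}|^{p/2}$, gives at each point of $X$
\[
\|Z_\eta Z_{\eta'}\|_{L^{p/2}(\Omega)}\le\|Z_\eta\|_{L^{p/2}(\Omega)}\|Z_{\eta'}\|_{L^{p/2}(\Omega)}+\varrho(\ell)^{2/p}\|Z_\eta\|_{L^p(\Omega)}\|Z_{\eta'}\|_{L^p(\Omega)} .
\]
Take the norm of \eqref{split} in $L^{p/2}(\Omega)$ and integrate over $X$. Adding up the $(n+1)^{dn}$ terms, we obtain
\[
z_p\le\Gamma\big(z_{p/2}+\varrho(\ell)^{1/p}z_p+2(n\ell)^{d/2}\cI\big),\qquad\Gamma=5^n(n+1)^{dn}\le e^{Cn^2}.
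\]
By H\"older's inequality, $z_{p/2}\le z_2^sz_p^{1-s}$ with $s=2/(p-2)$. Hence $\Gamma z_{p/2}\le z_p/4+(4\Gamma)^{1/s}z_2$. As $\varrho$ is nonincreasing, (A4) gives $\varrho(\ell)\le C\ell^{-2d}$. We can therefore choose $\ell\le C(4\Gamma)^p$ such that $\Gamma\varrho(\ell)^{1/p}\le1/4$, and the lemma follows.
\end{proof}

We turn to the proposition. Replacing $(V,A,B_j,\lambda,a_j)$ by $(V/(C_0\sigma),\sigma A,\sigma B_j,\lambda/\sigma,a_j/\sigma)$, we may assume $|V|\le1$ and delete $\sigma$ from \eqref{hypB} and \eqref{hypA}. Call an operator $A'$ \emph{$b$-admissible} if $\|A'\|\le\theta_b/\lambda$ and $\|A'\one_l\|_{\HS}\le1$ for all $l$. Then \eqref{hypA} says that $A$ is $N$-admissible, and \eqref{hypB} implies that
\begin{equation}\label{adm}
B_b/\theta_b\quad\text{and}\quad\one_lB_b/\lambda\quad(l\in\Zm^d)\quad\text{are $b$-admissible.}
\end{equation}
For $h\in\cH_n$, let $V_b=h_bV$ and $w_b=B_bV_bw_{b-1}$. Let $p_n=4N/n$ and $p_0=\infty$. We prove by induction on $n\in\{1,\dots,N\}$ that, for a suitable $M=e^{CN^2}$,
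\begin{equation}\label{ind}
\|AV_nw_{n-1}\|_{p_n}\le M^n\theta_1\cdots\theta_{n-1}\|w_0\|_{L^2}
\end{equation}
for all $h\in\cH_n$ and all data as in the proposition with $n$ in place of $N$. This suffices. Indeed, take $n=N$ and $h_b=\one_{\mathcal O}$, and let $\mathcal O$ increase to $\Rm^d$. The functions converge in $L^2(\Omega\times\Rm^d)$, and Fatou's lemma applies along a subsequence.

Assume \eqref{ind} for all lengths smaller than $n$, and set
\[
w=w_{n-1},\qquad Z=Z(h)=AV_nw,\qquad\cI=2nM^{n-1}\theta_1\cdots\theta_{n-1}\|w_0\|_{L^2} .
\]
By \eqref{adm}, $\|w_b\|_{p_b}\le M^b\theta_1\cdots\theta_b\|w_0\|_{L^2}$ for $0\le b<n$. In particular $\|w\|_4\le\cI$.

\paragraph{The influence of a set of cells.} Let $1\le b\le n$, let $A'$ be $b$-admissible, and let $h'$ agree with $h$ outside $\bigcup_{l\in E}Q_l$. With $V'_e=h'_eV$,
\[
A'V'_bw_{b-1}(h')-A'V_bw_{b-1}(h)=\sum_{e=1}^b\Pi_e(V'_e-V_e)w_{e-1}(h),
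\]
where $\Pi_b=A'$ and $\Pi_e=A'V'_bB_{b-1}\cdots V'_{e+1}B_e$ for $e<b$. For $e<b$, the kernel $\Pi_e(\cdot,y)$ is a chain of length $b-e<n$ applied to the deterministic function $B_e(\cdot,y)$. Applying \eqref{ind} and integrating in $y$, we get
\[
\Big(\int_{Q_l}\|\Pi_e(\cdot,y)\|^2_{p_{b-e}}dy\Big)^{1/2}\le M^{b-e}\theta_e\cdots\theta_{b-1} .
\]
This also holds for $e=b$, by admissibility. Since $1/p_{b-e}+1/p_{e-1}=1/p_{b-1}$, the inequalities of Minkowski, H\"older and Cauchy--Schwarz give
\begin{gather*}
\|A'V'_bw_{b-1}(h')-A'V_bw_{b-1}(h)\|_{p_{b-1}}\le\sum_{l\in E}I^{b}_l,\\
I_l^b=2\sum_{e=1}^bM^{b-e}\theta_e\cdots\theta_{b-1}\|\one_lw_{e-1}(h)\|_{p_{e-1}} .
\end{gather*}
The numbers $I^b_l$ do not depend on $A'$ or $h'$, and $\|I^b\|_{\ell^2}\le2bM^{b-1}\theta_1\cdots\theta_{b-1}\|w_0\|_{L^2}$. With $b=n$ and $I=I^n$, this yields
\begin{equation}\label{infZ}
\|Z(h')-Z(h)\|_{p_n}\le\sum_{l\in E}I_l,\qquad\|I\|_{\ell^2}\le\cI .
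\end{equation}
Next take $b=n-1$ and the operators in \eqref{adm}. Let $F_l=\min(\lambda,\theta_{n-1})I_l^{n-1}$, or $F_l=0$ if $n=1$. Since $\|A\|\le\theta_n/\lambda\le\theta_{n-1}/\lambda$ for $n\ge2$, we have, for every $j\in\Zm^d$,
\begin{equation}\label{infw}
\|\one_j(w(h')-w(h))\|_4\le\sum_{l\in E}F_l,\qquad\|F\|_{\ell^2}\le\cI,\qquad\|A\|\,\|F\|_{\ell^2}\le\cI .
\end{equation}

\paragraph{The second moment.} For $j\in\Zm^d$ and integers $s\ge0$, let
\begin{equation}\label{Es}
E_s(j)=\{l:\ |l-j|_\infty<2^s-1\},\qquad\varrho_s=\varrho(2^s-2).
\end{equation}
By (A4), $\sum_s\varrho_s^{1/2}2^{sd}<\infty$. Let $w^{j,s}$ and $Z^{j,s}$ be obtained from $w$ and $Z$ by setting $h=0$ on the cells indexed by $E_s(j)$. They are measurable with respect to the $\sigma$-algebra $\mathscr F_{j,s}$ generated by $V$ on the other cells of $\mathcal O$. They equal $w$ and $Z$ for $s=0$, and $Z^{j,s}=0$ for large $s$. Put $V^{j,s}=\one_j\E\{V_n\mid\mathscr F_{j,s}\}$. As $V$ is centered and $|V|\le1$,
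\[
\|V^{j,s}(y)\|_{L^2(\Omega)}\le\varrho_s,\qquad\|V^{j,s}(y)\|_{L^4(\Omega)}\le\varrho_s^{1/2}.
\]
We telescope each term of $\|Z\|_2^2=\sum_j\E\langle A\one_jV_nw,Z\rangle$ in $s$, and condition the $s$-th difference on $\mathscr F_{j,s}$. This gives
\begin{align*}
\|Z\|_2^2&=\sum_{s,j}\E\big\{\langle AV^{j,s}w^{j,s},Z^{j,s}\rangle-\langle AV^{j,s}w^{j,s+1},Z^{j,s+1}\rangle\big\}\\
&=\sum_s\E\Big\langle A\sum_jV^{j,s}(w^{j,s}-w^{j,s+1}),Z\Big\rangle\\
&\quad+\sum_{s,j}\E\big\{\langle AV^{j,s}w^{j,s},Z^{j,s}-Z\rangle-\langle AV^{j,s}w^{j,s+1},Z^{j,s+1}-Z\rangle\big\}.
\end{align*}
By \eqref{infZ}, \eqref{infw} and Young's inequality on $\Zm^d$,
\[
\sum_j\|Z^{j,s}-Z\|_4^2\le C2^{2sd}\cI^2,\qquad\sum_j\|\one_j(w^{j,s}-w)\|_4^2\le C2^{2sd}\|F\|^2_{\ell^2} .
\]
For fixed $s$, the functions $V^{j,s}$ have disjoint supports. The first sum is therefore at most
\[
C\sum_s\varrho_s^{1/2}2^{sd}\|A\|\,\|F\|_{\ell^2}\|Z\|_2\le C\cI\|Z\|_2 .
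\]
In the second sum, write out the kernel of $A\one_j$ and use H\"older's inequality on $\Omega$ with exponents $2,4,4$. For $s'\in\{s,s+1\}$ this gives
\[
|\E\langle AV^{j,s}w^{j,s'},Z^{j,s'}-Z\rangle|\le\varrho_s\|A\one_j\|_{\HS}\|\one_jw^{j,s'}\|_4\|Z^{j,s'}-Z\|_4 .
\]
So the second sum is at most $C\sum_s\varrho_s2^{2sd}\cI^2\le C\cI^2$. We conclude that $\|Z(h)\|_2\le C\cI$ for all $h\in\cH_n$.

\paragraph{End of the induction.} Lemma \ref{lem:mom} and \eqref{infZ} now give $\|Z(h)\|_{p_n}\le e^{C_1N^2}\cI$, with $C_1$ independent of $M$. This is \eqref{ind} if $M\ge2Ne^{C_1N^2}$. \qed

\subsection{Proof of Lemma \ref{lem:loc}}\label{secloc}

We have $|\Sigma|\le\|R\|_{L^2}\|Y\|_{L^2}\le C\sigma^2\delta^{d/2}\le C\sqrt\mu$. By \eqref{sigma}, $|\Im R(t)|\le C\sigma\sqrt{\kappa_e}\,\varrho(|t|/\delta)$, and the bound on $\Im\Sigma$ follows in the same way.

\paragraph{Linear and quadratic forms.} We claim that, for deterministic $F$ with bounded support,
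\begin{equation}\label{forms}
\begin{aligned}
\Big\|\int VF\Big\|_{L^4(\Omega)}&\le C\sqrt\mu\,\|F\|_{L^2(\Rm^d)},\\
\Big\|\iint\big(V(x)V(y)-\E V(x)V(y)\big)F(x,y)\,dxdy\Big\|_{L^4(\Omega)}&\le C\mu\|F\|_{L^2(\Rm^{2d})} .
\end{aligned}
\end{equation}
In $L^2(\Omega)$, the first bound is Young's inequality. The second follows in the same way from
\[
|\mathrm{Cov}(V(x)V(y),V(\tilde x)V(\tilde y))|\le C\sigma^4\big(\rho(x-\tilde x)\rho(y-\tilde y)+\rho(x-\tilde y)\rho(y-\tilde x)\big),
\]
where $\rho(t)=\varrho(|t|/(3\delta))^{1/2}$. This is a version of the fourth moment bound used in \cite{JP}. To prove it, note that four points with diameter $r>0$ can be divided into two groups at distance at least $r/3$. The fourth cumulant is then at most $C\sigma^4\varrho(r/(3\delta))\le C\sigma^4\rho(x-\tilde x)\rho(y-\tilde y)$. The covariance is the sum of this cumulant and of two products of two-point functions, which obey the stated bound.

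To pass to $L^4(\Omega)$, apply Lemma \ref{lem:mom} with $X$ a point and with $F$ multiplied by $h_1(x)$, respectively by $h_1(x)h_2(y)$. In the first case we can take $I_l=C\sqrt\mu\|F\|_{L^2(Q_l)}$. In the second case, change $h_1$ and $h_2$ in turn, bound one factor $V$ by $C_0\sigma$, and apply the first estimate to the other. This gives $I_l=C\mu(\|F\|_{L^2(Q_l\times\Rm^d)}+\|F\|_{L^2(\Rm^d\times Q_l)})$ and proves \eqref{forms}.

\paragraph{Translations.} For $\psi,w\in H^1(S)$ and $t\in\Rm^d$,
\begin{equation}\label{transl}
\Big|\int(\chi\psi)(x)(\chi w)(x-t)\,dx-\int_S\psi w\Big|\le C\min(1,|t|)\|\psi\|_{H^1(S)}\|w\|_{H^1(S)} .
\end{equation}
Indeed, on $S\cap(S+t)$ we integrate $\nabla w$ along segments. The rest of $S$ is a layer of thickness at most $|t|$, on which we use the trace inequality on horizontal planes. Its constant is uniform because $D\ge L$.

\paragraph{The estimate.} Let $\Xi(x,y)=V(x)V(y)-R(x-y)-\Sigma V(y)$. For $\psi\in H^2(S)$, the integral $\int_S\psi\,(V\cY V-\Sigma-\Sigma\cY V)w$ equals
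\[
\int R(t)Y(t)\Big(\int(\chi\psi)(x)(\chi w)(x-t)\,dx-\int_S\psi w\Big)dt+\iint_{S\times S}\Xi(x,y)Y(x-y)\psi(x)w(y)\,dxdy .
\]
Since $|t|Y(t)\le C$, the first term is at most $C\mu\|\psi\|_{H^1(S)}\|w\|_{H^1(S)}$.

For the second, partition $S$ into congruent boxes $O$ with sides between $c$ and $1$. Let $H_{OO'}$ be the Hilbert--Schmidt norm of the bilinear form with kernel $\Xi(x,y)Y(x-y)$ on $H^2(O)\times H^2(O')$. By \eqref{forms} and $|\Sigma|\le C\sqrt\mu$, we have $\|\iint\Xi F\|_{L^4(\Omega)}\le C\mu\|F\|_{L^2}$ for $F$ supported in $O\times O'$. Since $d\le3$, Sobolev's embedding shows that an orthonormal basis $(e_r)$ of $H^2(O)$ satisfies $\sum_r|e_r(x)|^2\le C$. Summing over such bases of $H^2(O)$ and $H^2(O')$, we get
\[
\|H_{OO'}\|^2_{L^4(\Omega)}\le C\mu^2\iint_{O\times O'}Y(x-y)^2dxdy\le C\mu^2e^{-\mathrm{dist}(O,O')} .
\]
For $\|\psi\|_{H^2(S)}\le1$, the second term is at most $\big(\sum_O(\sum_{O'}H_{OO'}\|w\|_{H^2(O')})^2\big)^{1/2}$. By the inequalities of H\"older and Minkowski and by Schur's test, the norm of this variable in $L^2(\Omega)$ is at most
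\[
C\mu\Big(\sum_{O'}\big(\E\|w\|^4_{H^2(O')}\big)^{1/2}\Big)^{1/2}\le C\mu[w] .
\]
This proves the lemma. \qed

\subsection{Asymptotics of the corrector}

We prove Theorem \ref{thm:clt}. Its hypotheses give $\Lambda(\kappa_m)\mu\le C\sqrt{k\mu}\sqrt{\mu/\kappa_e}$. By Theorem \ref{thm:ren}, we may thus replace $u^\beta-\tilde u$ by $\tilde v^\beta$. With $F_x(y)=(TG_{\tilde\nu}(\cdot,y))(x)\,\tilde u(y)$, we have
\begin{equation}\label{Fx}
T\tilde v^\beta(x)=-\int_SVF_x,\qquad Tv(x)=-\sqrt\mu\int_SF_x\,dW,\qquad\int_X\|F_x\|^2_{H^1(S)}dx\le Ck\|\tilde u\|^2_{H^1(S)},
\end{equation}
where the inequality comes from \eqref{G2}. Define $\epsilon_J(\delta)$ as the supremum of
\[
d_2\Big(\delta^{-d/2}\int_Sq(y/\delta)F(y)\,dy,\ \int_SF\,dW\Big)
\]
over $D\ge L$ and $\|F\|_{H^1(S;\Cm^J)}\le1$, the first integral being defined by continuity from \eqref{forms}. It remains to show that $\epsilon_J(\delta)\to0$.

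Consider a sequence of triples $(\delta,D,F)$ with $\delta\to0$. By truncation, we may assume that each $F$ has bounded support. Along a subsequence, the covariance matrices of the Gaussian vectors converge. By \eqref{transl} and dominated convergence, those of the first vectors have the same limit. The fourth moments are bounded by \eqref{forms}. It is therefore enough to show that each real linear combination $Z$ of the real and imaginary parts of the first vector is asymptotically normal. We follow the method of \cite{Bolt}.

Write $Z=\sum_lZ_l$, where $Z_l$ is the contribution of $Q_l$. Then $\E Z_l=0$ and $|Z_l|\le b_l:=C\|F\|_{L^2(Q_l\cap S)}$. We have $\sum_lb_l^2\le C$, and $b_l\le C\sqrt\delta$ by the trace inequality. With the notation \eqref{Es}, let $N_{j,s}=\sum_{l\in E_s(j)}Z_l$ and $\Gamma_s=\sum_jZ_jN_{j,s}$. Let $\tau_s=\sum_{s'\ge s}\varrho_{s'}2^{s'd}$, which tends to zero. Then
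\[
\E Ze^{itZ}=\sum_j\E\big\{Z_j(1-e^{-itN_{j,s}})e^{itZ}\big\}+\sum_j\E\big\{Z_je^{it(Z-N_{j,s})}\big\}.
\]
Telescoping over $s'\ge s$ bounds the second sum by $|t|\sum_{s'\ge s}\varrho_{s'}\sum_j\sum_{l\in E_{s'+1}(j)}b_jb_l\le C|t|\tau_s$. Similarly, $|\E\Gamma_s-\E Z^2|\le C\tau_s$. The first sum differs from $it\,\E\Gamma_se^{itZ}$ by at most $C_st^2\sqrt\delta$. Since $\varrho(|l|)$ is summable over $\Zm^d$, $\mathrm{Var}\,\Gamma_s\le C_s\sum_lb_l^4\le C_s\delta$.

Letting $\delta\to0$ and then $s\to\infty$, we see that $\phi(t)=\E e^{itZ}$ satisfies $\phi'(t)+t\,\E Z^2\,\phi(t)\to0$ locally uniformly. Hence $\phi(t)-\exp(-t^2\E Z^2/2)\to0$. \qed

\subsection{Proofs of Lemma \ref{lem:apriori} and Proposition \ref{propG}}\label{secG}

A hat denotes the unitary Fourier transform in $x'$, and $\jxi=(1+|\xi|^2)^{1/2}$. The vertical wavenumbers
\[
\zeta_0=\sqrt{n_0^2+i\alpha-|\xi|^2},\qquad\zeta=\sqrt{\nu-|\xi|^2},\qquad\zeta_2=\sqrt{n_2^2+i\kappa_2-|\xi|^2}
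\]
are taken in the first quadrant. Let $S'=\{-D-1<z<1\}$, and let $z_<$ and $z_>$ be the smaller and the larger of two numbers $z,z_0$.

\paragraph{Proof of Lemma \ref{lem:apriori}.} Let $\psi=(\Delta+\mathfrak n)^{-1}\varphi$, with $\varphi$ supported in $\overline S$ or in $K$, and let $b(\xi)=\int_0^\infty e^{i\zeta_0z}\hat\varphi(\xi,z)dz$. Solving the equation outside $S$ gives $\partial_z\hat\psi=i\zeta_0\hat\psi-b$ at $z=0$ and $\partial_z\hat\psi=-i\zeta_2\hat\psi$ at $z=-D$. Multiplying the equation by $\bar\psi$ and integrating over $S$, we find
\[
\int_S\big(\mathfrak n|\psi|^2-|\nabla\psi|^2\big)+i\int\big(\zeta_0|\hat\psi(\xi,0)|^2+\zeta_2|\hat\psi(\xi,-D)|^2\big)d\xi=\int_S\varphi\bar\psi+\int b\,\overline{\hat\psi(\xi,0)}\,d\xi=:\mathcal E .
\]
Taking the imaginary part and then the real part yields
\begin{equation}\label{energy}
\kappa\|\psi\|_{H^1(S)}^2+\int\Re\zeta_0\,|\hat\psi(\xi,0)|^2d\xi\le C|\mathcal E| .
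\end{equation}
If $\varphi\in L^2(S)$, then $b=0$ and $\|\psi\|_{H^1(S)}\le C\kappa^{-1}\|\varphi\|_{L^2}$. If $\varphi\in L^2(K)$, we claim that
\begin{equation}\label{bb}
\int_{|\xi|\le n_0}\frac{|b|^2}{\Re\zeta_0}\,d\xi\le Ck\|\varphi\|_{L^2}^2,\qquad\int_{|\xi|>n_0}|b|^2d\xi\le C\|\varphi\|^2_{L^2} .
\end{equation}

For the first bound, we use the estimate of Agmon and H\"ormander \cite{AH}: on $L^2$ of a ball of radius $r\ge1$, the free resolvent $(\Delta+n_0^2+i\alpha)^{-1}$ has norm at most $Cr$, uniformly in $\alpha\in(0,1]$. Let $\psi_0=(\Delta+n_0^2+i\alpha)^{-1}\varphi$. For $z<0$ we have $\hat\psi_0=be^{-i\zeta_0z}/(2i\zeta_0)$. Since $\alpha=2\Re\zeta_0\,\Im\zeta_0$,
\[
\int\frac{\Re\zeta_0\,|b|^2}{4|\zeta_0|^2}\,d\xi=\alpha\int_{z<0}|\psi_0|^2\le\Im\int\varphi\bar\psi_0\le Ck\|\varphi\|^2_{L^2} .
\]
This gives the bound, because $|\zeta_0|^2\le2(\Re\zeta_0)^2$ for $|\xi|\le n_0$.

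For $|\xi|=r>n_0$ we have $\Im\zeta_0\ge\sqrt{r^2-n_0^2}$, so that $|b|^2\le Cke^{-ck\sqrt{r^2-n_0^2}}\int|\hat\varphi|^2dz$. Cover the sphere $\{|\xi|=r\}$ by boundedly many graphs of slope at most one over the coordinate hyperplanes. The Cauchy--Schwarz inequality in one variable, and Plancherel's theorem in the other if $d=3$, give $\int_{|\xi|=r}|\hat\varphi(\xi,z)|^2\le Ck\|\varphi(\cdot,z)\|^2_{L^2}$. The second bound follows from $\int_{n_0}^\infty e^{-ck\sqrt{r^2-n_0^2}}dr\le Ck^{-2}$.

By \eqref{bb}, \eqref{energy} and the trace inequality, $|\mathcal E|\le C(k+\kappa^{-1})^{1/2}\|\varphi\|_{L^2}|\mathcal E|^{1/2}$. Hence $\|\psi\|_{H^1(S)}\le C\Lambda(\kappa)\|\varphi\|_{L^2}$.

It remains to pass to $H^2(S)$. For $z<-D$ we have $|\hat\psi(\xi,z)|\le|\hat\psi(\xi,-D)|$. For $z>0$,
\[
\hat\psi(\xi,z)=\hat\psi(\xi,0)e^{i\zeta_0z}-\int_0^\infty\frac{\sin(\zeta_0z_<)}{\zeta_0}e^{i\zeta_0z_>}\hat\varphi(\xi,z_0)\,dz_0 .
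\]
The kernel is bounded by $z_<$. The integral vanishes if $\varphi\in L^2(S)$, and otherwise has norm at most $C\sqrt k\|\varphi\|_{L^2}\le C\Lambda(\kappa)\|\varphi\|_{L^2}$ in $L^2(\{0<z<1\})$. So the bounds obtained in $H^1(S)$ also hold in $L^2(S')$, and then in $H^2(S)$ by interior elliptic regularity. Finally, \eqref{dual} follows from $\int\varphi\,(\Delta+\mathfrak n)^{-1}g=\int_Sg\psi$. \qed

\paragraph{Proof of Proposition \ref{propG}.} For $y=(y',z_0)$, write
\[
G_\nu(x,y)=(2\pi)^{1-d}\int e^{i\xi\cdot(x'-y')}g(\xi;z,z_0)\,d\xi,
\]
and let $r_j=(\zeta-\zeta_j)/(\zeta+\zeta_j)$ for $j=0,2$. Solving the equation in $z$ gives, for $z,z_0\in[-D,0]$,
\begin{equation}\label{g}
g(\xi;z,z_0)=\frac{e^{i\zeta|z-z_0|}}{2i\zeta}\cdot\frac{(1+r_0e^{-2i\zeta z_>})(1+r_2e^{2i\zeta(z_<+D)})}{1-r_0r_2e^{2i\zeta D}} .
\end{equation}
As the wavenumbers lie in the first quadrant, $|r_j|\le1$ and $|\zeta+\zeta_j|^2\ge|\zeta|^2+|\zeta_j|^2$. Since $\zeta^2-\zeta_j^2$ is bounded, also $|r_j|\le C\jxi^{-2}$. Moreover $\Im\zeta=\kappa/(2\Re\zeta)\ge c\kappa$, so that
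\[
|1-r_0r_2e^{2i\zeta D}|\ge1-e^{-c\kappa D}\ge c/\Theta .
\]
The symbol of $Y(x-y)$ is $e^{-\jxi|z-z_0|}/(2\jxi)$, and $-i\zeta=\jxi+O(|\xi|^{-1})$ for large $\xi$. It follows that
\[
\Big|g(\xi;z,z_0)+\frac{e^{-\jxi|z-z_0|}}{2\jxi}\Big|\le\frac{C\Theta}{|\zeta|\jxi^2} .
\]
Because $|\zeta|\ge|\Re\nu-|\xi|^2|^{1/2}$ and $d\le3$, the integral of the right side in $\xi$ is at most $C\Theta$. This is the first bound in \eqref{G1}. Multiplying the equation for $g$ by $\bar g$ gives $\kappa\int_{-D}^0|g|^2dz\le|\Im g(\xi;z_0,z_0)|$. The symbol of $Y$ is real, so the second bound follows too.

For $z$ outside $(-D,0)$, we have $|g|\le C\Theta|\zeta|^{-1}e^{-t\Im\zeta_j}$, where $t$ is the distance to the layer and $j=0$ above it, $j=2$ below it. Since $|\zeta|^2\ge c\kappa\jxi^2$, and $\Im\zeta_j\ge c|\xi|$ for large $\xi$, we obtain $\|G_\nu(\cdot,y)\|^2_{L^2(S')}\le C\Theta^2/\kappa$. The third bound in \eqref{G1} follows by interior regularity from $(\Delta-1)P_\nu(\cdot,y)=-(\mathfrak n_\nu+1)G_\nu(\cdot,y)$.

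For $z\ge0$, formula \eqref{g} gives
\begin{equation}\label{gair}
g(\xi;z,z_0)=\tau(\xi)e^{i\zeta_0z}\big(e^{-i\zeta z_0}+r_2e^{i\zeta(z_0+2D)}\big),\qquad\tau(\xi)=\frac1{i(\zeta+\zeta_0)(1-r_0r_2e^{2i\zeta D})} .
\end{equation}
By \eqref{nu}, $|\zeta^2-\zeta_0^2|\ge c$, so $|\zeta+\zeta_0|\ge c\jxi$ and $|\tau|\le C\Theta/\jxi$. A derivative in $y$ costs a factor $C\jxi$. The left side of \eqref{G2} is thus at most $Ck\Theta^2\int e^{-ck\Im\zeta_0}d\xi\le Ck\Theta^2$. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

Here $\Theta\le C$ and $\Lambda(\kappa_e)\sim(k/\kappa_e)^{1/2}$. In the present units, $f_k$ is a multiple of $\varphi(x)=\phi_1(x'/k)\phi_2(z/k)e^{-in_0z}$. This function is supported in $K$, and $\|\varphi\|_{L^2}\sim k^{d/2}$.

\paragraph{The beam.} Let $\psi=\cG_\nu\varphi$, where $\nu$ satisfies \eqref{nu} and $\Im\nu=\kappa_e$. By \eqref{gair} and symmetry, for $-D<z<0$,
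\[
\hat\psi(\xi,z)=k^d\hat\phi_1(k\xi)\Phi(\xi)g(\xi;0,z),\qquad\Phi(\xi)=\int\phi_2(t)e^{ik(\zeta_0-n_0)t}dt .
\]
For all $\xi$ we have $|\Phi|\le C$ and $\|g(\xi;0,\cdot)\|_{L^2(-D,0)}\le C\kappa_e^{-1/2}$. At $\xi=0$ and for large $k$, the reverse inequalities hold as well, since $\alpha\le1/k$, $|r_2(0)|\le1-c$ and $\kappa_eD\ge c$.

For $|\xi|\le k^{-3/4}$, the three wavenumbers differ from their values at $0$ by $O(k^{-3/2})$. Hence $\Phi g$ differs from its value at $0$ by $O(k^{-1/2}\kappa_e^{-1/2})$ in $L^2(-D,0)$. The other frequencies carry a vanishing fraction of the norm of $\hat\phi_1(k\,\cdot)$. Therefore, in $L^2(S)$ and as $k\to\infty$,
\begin{equation}\label{beam}
\psi=k\Phi(0)\phi_1(x'/k)g(0;0,z)+o\big(k^{(d+1)/2}\kappa_e^{-1/2}\big).
\end{equation}
Together with Lemma \ref{lem:apriori}, this gives
\begin{equation}\label{beam2}
\|\psi\|_{L^2(S\cap\{|x'|\le k\})}\sim\|\psi\|_{L^2(S)}\sim\|\psi\|_{H^2(S)}\sim\Lambda(\kappa_e)\|\varphi\|_{L^2} .
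\end{equation}

\paragraph{Proof of (1).} Take $\nu=n_e^2+i\kappa_e$. We first find a source for which
\begin{equation}\label{align}
\Big|\int_S\psi u\Big|\ge c\|\psi\|_{H^1(S)}\|u\|_{H^1(S)}>0 .
\end{equation}
By \eqref{beam2}, this holds for $u=\bar\psi$. Since $\cG_\nu:L^2\to H^2$ is an isomorphism, it holds by density, with a smaller $c$, for some $f\in C_c^\infty(\Rm^d)$. If $k\kappa_e\le1/c_0$ and $n_2\ne n_e$, then
\[
\int_{-D}^0g(0;0,z)^2dz=\tau(0)^2\big(2Dr_2(0)e^{2i\zeta(0)D}+O(1)\big)
\]
has modulus at least $ck\ge c/\kappa_e$. By \eqref{beam}, the bound \eqref{align} then holds for $u=\psi$, that is, for $f=f_k$.

Write $G_\nu=P_\nu-Y$. By \eqref{G1} and \eqref{transl},
\[
\E\int\varphi u_2=\iint_{S\times S}\psi(x)R(x-y)G_\nu(x,y)u(y)\,dxdy=-\Sigma\int_S\psi u+O\big(\mu\|\psi\|_{H^1(S)}\|u\|_{H^1(S)}\big).
\]
The spectral density $\mathcal R(p)=\int e^{-ip\cdot x}\E\{q(0)q(x)\}dx$ is continuous and nonnegative, and $\mathcal R(0)=s_0>0$. For small $\delta$ it follows that
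\[
\Sigma=\frac\mu{(2\pi)^d}\int\frac{\mathcal R(\delta p)}{1+|p|^2}\,dp\ge c\mu\gamma(\delta)\ge cm .
\]
Now use \eqref{beam2}, \eqref{align}, the bound $\mu\le m/\gamma(\delta)$, and \eqref{mainN} with $N=3$. We obtain
\[
\E\|u^\beta-u-v^\beta\|_{L^2(K)}\ge\frac{|\E\int\varphi(u^\beta-u-v^\beta)|}{\|\varphi\|_{L^2}}\ge\Big(c-\frac C{\gamma(\delta)}-C\sqrt{\frac m{\kappa_e}}\Big)\Lambda(\kappa_e)\,m\,\|u\|_{L^2(S)},
\]
which proves (1).

\paragraph{Proof of (2).} As $q$ is real, so is $\Sigma$. Take $\nu=\tilde\nu$, so that $\tilde u$ is a multiple of $\psi$. The first assertion is then contained in \eqref{beam2}. By \eqref{Fx} with $T$ the identity, and by \eqref{transl}, we have as $\delta\to0$
\begin{equation}\label{var}
\|\tilde v^\beta\|^2_{L^2_\Omega(K)}=s_0\mu\int_S\|G_\nu(\cdot,y)\|^2_{L^2(K)}|\tilde u(y)|^2dy+o(1)\,k\mu\|\tilde u\|^2_{H^1(S)} .
\end{equation}

We claim that $\|G_\nu(\cdot,y)\|^2_{L^2(K)}\ge ck$ for $y\in S$ with $|y'|\le k$. Fix $z\in[k,2k]$. On the ball $|\xi|\le\min(n_0,n_2)/2$, formula \eqref{gair} gives $|g|\sim1$ and $|\nabla_\xi g|\le Ck$. Let $G^\flat$ be the kernel with symbol $\vartheta g$, where $\vartheta\ge0$ is a fixed, nonzero smooth function supported in that ball. By Plancherel's theorem,
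\[
\int G_\nu\overline{G^\flat}\,dx'\ge c,\qquad\int\big(|G_\nu|^2+|G^\flat|^2\big)dx'\le C,\qquad\int|x'-y'|^2|G^\flat|^2dx'\le Ck^2,
\]
with constants independent of $R_0$. The region $|x'|>R_0k$ contributes at most $C/(R_0-1)$ to the first integral. For large $R_0$ we thus have $\int_{|x'|\le R_0k}|G_\nu|^2dx'\ge c$, and integration in $z$ proves the claim.

The claim, \eqref{G2}, \eqref{beam2} and \eqref{var} give $\|\tilde v^\beta\|_{L^2_\Omega(K)}\sim\sqrt{k\mu}\,\|\tilde u\|_{L^2(S)}$. Since $\tilde v^\beta$ is centered, Theorem \ref{thm:ren} yields
\[
\|u^\beta-\E u^\beta-\tilde v^\beta\|_{L^2_\Omega(K)}\le Ck\mu\|\tilde u\|_{L^2(S)} .
\]
This proves (2), because $k\mu$ is small. \qed

\section{Conclusion}\label{conc}

We have obtained the optimal form of the corrector estimate of \cite{JP} under the same assumptions on the random field. After a shift of the effective index, the backscattered fluctuations are described by a Gaussian single scattering model whenever the mean free path is large compared with the absorption length, the latter being at most of the order of the thickness of the layer.

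Some questions remain. Theorem \ref{thm:homog} also holds when $k\kappa_e\ll1$ or $k\beta\ge1$, but our lower bounds do not cover these cases. The sharp factor $\Lambda$ is proved only for a detector at a positive distance from the interface. For Theorem \ref{thm:ren}, we have shown that the range is optimal, but not that the error bound \eqref{ren} is attained. Finally, when $\mu\sim\kappa_e$, all orders of scattering should contribute and lead to a radiative transfer equation. We have not derived this equation under the mixing assumption (A4).

\end{document}
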